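\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\en}{[\nabla]}
\newcommand{\rea}{\mathbb{R}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\pr}{\partial}
\newcommand{\bz}{\bar{z}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\tM}{\tilde{M}}
\renewcommand{\j}{\mathsf{i}}

\begin{document}
\title[Einstein AH structures on compact surfaces]{A short proof of the classification of Einstein AH structures on compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An AH structure on a surface is a pair formed by a projective structure and a conformal structure. D.~Fox proved that, in genus at least two, the solutions of his Einstein equations for such pairs correspond bijectively both to Riemann surfaces carrying a cubic holomorphic differential and to convex flat real projective structures. This contains the theorem of Labourie and Loftin. Here a short self-contained proof is given, including the case of genus one. In a holomorphic coordinate the Einstein equations are two first order equations, and their solutions are shown to be exact by Stokes's theorem. Convexity follows from a linear ordinary differential equation along geodesics. The Einstein structure attached to a convex projective structure is obtained from the maximum principle and linear elliptic theory, with no appeal to the theorems of Cheng and Yau, to holomorphic curves, or to the regularity theory of weak solutions of Monge-Amp\`ere equations.
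\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{introduction}
In \cite{Fox} D.~J.~F. Fox solved on compact orientable surfaces a system of \textbf{Einstein} equations for \textbf{AH (affine hypersurface) structures}. These equations include the two-dimensional Einstein Weyl equations of D.~Calderbank \cite{Calderbank} and the structure equations of affine spheres. The purpose of the present paper is to prove the main theorem of \cite{Fox} briefly and directly from the definitions.

\subsection{}
On a surface an AH structure is just a pair $(\en,[h])$, where $\en$ is a projective class of torsion-free connections and $[h]$ is a conformal structure, here always Riemannian. The class $\en$ has a preferred representative, and the Einstein equations ask that its Ricci tensor have pure trace symmetric part and vanishing divergence. The structure is \textbf{exact} if this representative preserves an area form. As in \cite{Fox}, \textbf{convex} always means properly convex, and a \textbf{deformation space} is a quotient by the group $\diff_{0}(M)$ of diffeomorphisms isotopic to the identity. Full definitions are in sections \ref{notationsection} and \ref{einsteinsection}.

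\begin{theorem}\label{maintheorem}
Let $M$ be a compact oriented surface of genus $g$. If $g \geq 2$, there are canonical bijections, commuting with the oriented mapping class group, between:
\begin{enumerate}
\item\label{s1} The bundle of cubic holomorphic differentials over the Teichm\"uller space of $M$.
\item\label{s2} The deformation space of convex flat real projective structures on $M$.
\item\label{s3} The deformation space of Einstein AH structures on $M$.
\end{enumerate}
If $g = 1$, there is such a bijection between \eqref{s1} and
\begin{enumerate}
\setcounter{enumi}{3}
\item\label{s4} The deformation space of exact Einstein AH structures on $M$.
\end{enumerate}
In this case the zero section of \eqref{s1} corresponds to the structures generated by flat metrics, and its complement is in canonical bijection with \eqref{s2}.
\end{theorem}

This is Theorem $1.1$ of \cite{Fox}, with one correction. There the genus one statement is made without removing the zero section. The removal is necessary, because a flat torus is not properly convex, and Remark \ref{torusremark} shows that otherwise no equivariant bijection exists. Convex tori are studied in \cite{Rungi-Tamburelli}.

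\subsection{}
The bijection between \eqref{s1} and \eqref{s2} is due independently to F.~Labourie \cite{Labourie} and J.~Loftin \cite{Loftin-affinespheres}, building on C.~P. Wang's \cite{Wang}. Its hard half is the construction of an affine sphere from a convex projective structure, for which several arguments are known. Loftin uses the theorems of S.~Y. Cheng and S.~T. Yau on the singular Dirichlet problem and on completeness \cite{Cheng-Yau-dirichlet, Cheng-Yau-complete}. The proof in \cite{Fox} uses the complete solution on a convex cone from \cite{Cheng-Yau-real}, the Schwarz lemma of \cite{Mok-Yau}, and a theorem of \cite{Shima-Yagi}. Labourie works on the compact surface by a continuity argument, and obtains compactness from the theory of holomorphic curves. Recently Fox \cite{Fox-covolume} gave a variational proof, which is completed by Caffarelli's regularity theory.

As is pointed out in \cite{Fox-covolume}, existence also follows from the theorem of Cheng and Yau on compact affine manifolds \cite{Cheng-Yau-real} (see also \cite{Delanoe}). That theorem holds in all dimensions, and its proof needs a third order estimate of Calabi type or a substitute for one.

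\subsection{}
The construction in section \ref{convexsection} is closest to this last argument and to Labourie's, and like the latter it starts from Vinberg's characteristic function. The saving comes from making each estimate in the place where it is easy. On the three-dimensional cone the equation has no first order terms, so no gradient estimate is needed, and the second order estimate of Pogorelov, Aubin, and Yau \cite{Pogorelov, Aubin, Yau} takes a few lines. On a two-dimensional section of the cone, H\"older continuity of the second derivatives follows from Stokes's theorem, by the argument of Morrey and Nirenberg \cite{Morrey, Nirenberg}. Neither device is new, and both are proved in full below.

The other steps are shortened as follows. In section \ref{einsteinsection} an AH structure is encoded by two complex functions. This is a complex form of the twisted Weyl connections of T.~Mettler \cite{Mettler}, and it turns the Einstein equations into the pair \eqref{einstein}. That the equations express holomorphicity was observed in sections $5$ and $6$ of \cite{Fox}. In section \ref{classificationsection} the curvature is shown not to vanish, and its modulus is used as the metric. This takes the place of the Gauduchon gauge used in \cite{Calderbank, Fox}, and reduces the Bochner argument of those papers to the identity \eqref{bochner}. Section \ref{cubicsection} solves Wang's equation in a standard way. Theorem \ref{convextheorem}, on convexity, is a case of a criterion going back to Koszul \cite{Koszul}; see also \cite{Loftin-riemannian}. The idea of following geodesics using a bound on the cubic form is taken from \cite{Labourie}. Here it is reduced to one scalar linear equation.

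No result of \cite{Fox}, and no theorem about affine spheres or Monge-Amp\`ere equations, is assumed.

\section{Notation and terminology}\label{notationsection}

\subsection{}
Throughout, $M$ is a connected compact oriented surface without boundary, of genus $g \geq 1$, with universal cover $\tM$. All data are smooth and all connections on $TM$ are torsion-free. Repeated indices are summed, and subscripts on a function denote partial derivatives. The curvature is $R(X,Y) = [\nabla_{X},\nabla_{Y}] - \nabla_{[X,Y]}$. The Ricci tensor $\Ric(Y,Z) = R_{ij}Y^{i}Z^{j}$ is the trace of $X \mapsto R(X,Y)Z$. In two dimensions,
\begin{align}\label{curvature}
R(X,Y)Z = \Ric(Y,Z)X - \Ric(X,Z)Y.
\end{align}

\subsection{}\label{projectivesection}
Two connections have the same unparameterized geodesics exactly when they differ by a tensor $\sigma_{i}\delta_{j}^{k} + \sigma_{j}\delta_{i}^{k}$. An equivalence class $\en$ is a \textbf{projective structure}. Since the trace of this tensor is $3\sigma_{i}$, each area density is parallel for exactly one member of $\en$.

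The structure is \textbf{flat} if there is a local diffeomorphism from $\tM$ to the sphere of rays in $\rea^{3}$, the \textbf{developing map}, taking geodesics into great circles. It is \textbf{convex} if this map is a diffeomorphism onto the set of rays of an open convex cone $C$ whose closure contains no line. In that case the deck transformations are induced by a group $\Gamma$ of unimodular linear maps preserving $C$.

\subsection{}
A conformal structure $[h]$ and the orientation determine a complex structure $J$. In a holomorphic coordinate $z = x + \j y$, a metric $h \in [h]$ is given by its component $m = h_{z\bz} > 0$. Its Levi-Civita connection $D$ satisfies $D_{\pr_{z}}\pr_{z} = (\log m)_{z}\pr_{z}$ and $D_{\pr_{z}}\pr_{\bz} = 0$, and its Gaussian curvature is $-m^{-1}(\log m)_{z\bz}$. Coefficients of $dz\,d\bz$ are integrated against $dx\,dy$. The Gauss-Bonnet and Stokes theorems give
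\begin{align}\label{gaussbonnet}
\int_{M}(\log m)_{z\bz} = 2\pi(g-1), \qquad \int_{M}a_{\bz} = 0
\end{align}
for any globally defined form $a\,dz$. The uniformization theorem is used, as is the absence of non-zero holomorphic vector fields when $g \geq 2$.

\subsection{}\label{analysissection}
Apart from the maximum principle, the following standard facts are needed; see chapters $4$, $6$, $7$, and $17$ of \cite{Gilbarg-Trudinger}. Here $0 < \alpha < 1$.
\begin{enumerate}
\item[(a)] An operator $a^{ij}\pr_{i}\pr_{j} + b^{i}\pr_{i} - c$ on $M$ with $C^{\alpha}$ coefficients, $a^{ij}$ positive definite, and $c > 0$ is an isomorphism $C^{2,\alpha}(M) \to C^{\alpha}(M)$.
\item[(b)] A $C^{2,\alpha}$ solution of a smooth second order elliptic equation is smooth.
\item[(c)] Bounds on $\phi$ and $\Delta\phi$ in $C^{0}$ bound $\phi$ in $C^{1,\alpha}$. Bounds on them in $C^{\alpha}$ bound $\phi$ in $C^{2,\alpha}$.
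\item[(d)] (Morrey's lemma.) Suppose a smooth function $v$ on a plane domain satisfies $|v| \leq c$ and $\int_{B_{r}}|dv|^{2} \leq cr^{2\alpha}$ for all disks of radius $r \leq r_{0}$ centered in a fixed neighborhood of a compact set. Then its $C^{\alpha}$ norm on that set is bounded in terms of $c$, $\alpha$, $r_{0}$, and the two sets.
\end{enumerate}

Both nonlinear equations of this paper are solved by the method of continuity, in the following form.

\begin{lemma}\label{continuitylemma}
Let $N_{t}(\phi)$, $0 \leq t \leq 1$, be a smooth function of $t$ and of the $2$-jet of a function $\phi$ on $M$, defined for jets in an open set $\mathcal{U}$. Suppose that its linearizations in $\phi$ have the form in \textnormal{(a)} and that $N_{0}(0) = 0$. Suppose also that the smooth solutions of $N_{t}(\phi) = 0$, $0 \leq t \leq 1$, are bounded in some $C^{2,\alpha}(M)$ and have their jets in a fixed compact subset of $\mathcal{U}$. Then $N_{1}(\phi) = 0$ has a smooth solution.
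\end{lemma}

\begin{proof}
The set of $t$ for which there is a smooth solution contains $0$. It is open by (a), the implicit function theorem, and (b). It is closed by the Arzel\`a-Ascoli theorem and (b).
\end{proof}

\section{AH structures and the Einstein equations}\label{einsteinsection}
In this section the definitions of \cite{Fox} are recalled and written in a holomorphic coordinate.

\subsection{}
Let $(\en,[h])$ be an AH structure, and let $H_{ij} = |\det h|^{-1/2}h_{ij}$, which does not depend on the choice of $h \in [h]$. A representative $\nabla \in \en$ is \textbf{aligned} if $H^{pq}\nabla_{p}H_{qi} = 0$. Equivalently,
\begin{align}\label{aligned}
h^{pq}\nabla_{p}h_{qi} - \tfrac{1}{2}h^{pq}\nabla_{i}h_{pq} = 0.
\end{align}

\begin{lemma}\label{alignedlemma}
An AH structure has exactly one aligned representative. It is the unique $\nabla \in \en$ having in holomorphic coordinates the form
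\begin{align}\label{normalform}
\nabla_{\pr_{z}}\pr_{\bz} = \nabla_{\pr_{\bz}}\pr_{z} = 0, \qquad \nabla_{\pr_{z}}\pr_{z} = A\pr_{z} + U\pr_{\bz}.
\end{align}
\end{lemma}

\begin{proof}
For any $\nabla \in \en$ the vector $\nabla_{\pr_{\bz}}\pr_{z}$ is real, so equals $\bar{b}\pr_{z} + b\pr_{\bz}$ for some function $b$. The $z$ component of the left side of \eqref{aligned} is $m^{-1}\nabla_{\bz}h_{zz} = -2b$. A projective change by $\sigma$ adds $\sigma(\pr_{z})$ to $b$, so exactly one representative has $b = 0$.
\end{proof}

Thus an AH structure is the same thing as a complex structure together with a connection of the form \eqref{normalform}. Comparison with the Levi-Civita connection of $h$ shows that $(A - (\log m)_{z})\,dz$ and $U\,dz^{2}\otimes\pr_{\bz}$ are globally defined. The structure is \textbf{exact} if the aligned representative preserves the area density of some $h \in [h]$. By \eqref{normalform} this means that $A = (\log m)_{z}$ for that $h$.

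\subsection{}
Let $R_{ij}$ be the Ricci tensor of the aligned representative, and let $R = H^{ij}R_{ij}$. The AH structure is \textbf{Einstein} if
\begin{align}\label{einsteindefinition}
R_{(ij)} = \tfrac{1}{2}RH_{ij}, \qquad \nabla_{i}R - 2H^{pq}\nabla_{q}R_{[ip]} = 0.
\end{align}
(In \cite{Fox} the second equation is written in terms of the Faraday form $-R_{[ij]}$.) Given the first equation and the alignment, the left side of the second equals $2H^{pq}\nabla_{q}R_{pi}$. So the second equation says that the Ricci tensor is divergence free in its first index.

\begin{lemma}\label{einsteinlemma}
Put $s = A_{\bz} + |U|^{2}$. Then $R_{\bz z} = -s$, and the AH structure is Einstein if and only if
\begin{align}\label{einstein}
U_{\bz} = -\bar{A}U, \qquad s_{z} = As.
\end{align}
\end{lemma}

\begin{proof}
By \eqref{normalform} and its conjugate,
\begin{align*}
R(\pr_{\bz},\pr_{z})\pr_{z} = \nabla_{\pr_{\bz}}(A\pr_{z} + U\pr_{\bz}) = s\,\pr_{z} + (U_{\bz} + \bar{A}U)\pr_{\bz}.
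\end{align*}
By \eqref{curvature}, $R_{\bz z} = -s$ and $R_{zz} = U_{\bz} + \bar{A}U$. The first equation of \eqref{einsteindefinition} is $R_{zz} = 0$. When it holds, the $z$ component of the divergence of the Ricci tensor is a non-zero multiple of $\nabla_{z}R_{\bz z} + \nabla_{\bz}R_{zz} = -(s_{z} - As)$.
\end{proof}

An Einstein AH structure will be called \textbf{negative} if $s$ is real and positive. In this case $h = -\Ric$ is a metric in $[h]$ with $m = s$. By \eqref{einstein} its area density is parallel, so the structure is exact. Moreover $\nabla_{z}h_{z\bz} = s_{z} - As = 0$ and $\nabla_{\bz}h_{zz} = 0$, so $\nabla h$ is completely symmetric.

\section{Classification of Einstein AH structures by genus}\label{classificationsection}

\begin{theorem}\label{negativetheorem}
If $g \geq 2$, every Einstein AH structure on $M$ is negative. If $g = 1$, an exact Einstein AH structure either is negative or has as its aligned representative the Levi-Civita connection of a flat metric in $[h]$.
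\end{theorem}

\begin{proof}
Since $(A - (\log m)_{z})\,dz$ is globally defined for any $h \in [h]$, \eqref{gaussbonnet} gives
\begin{align}\label{total}
\int_{M}s = 2\pi(g-1) + \int_{M}|U|^{2}.
\end{align}

Suppose $g = 1$ and $A = (\log m)_{z}$. Then $s$ is real, and $s/m$ is constant by \eqref{einstein}. By \eqref{total} this constant is positive unless $U = 0$. If $U = 0$, then $\nabla$ is the Levi-Civita connection of $h$, and $s = 0$ shows that $h$ is flat.

Suppose $g \geq 2$. By \eqref{total}, $s$ is not identically zero. Locally $A = k_{z}$ for some smooth function $k$, and by \eqref{einstein} the function $e^{-k}s$ is antiholomorphic. Hence the zeros of $s$ are isolated and have negative index. For any $h \in [h]$ the quotient $s/m$ is a complex valued function on $M$, so the indices of its zeros sum to zero. Therefore $s$ vanishes nowhere.

Choose now the metric with $m = |s|$, and write $s = me^{\j\theta}$, where $\theta$ takes values in $\rea/2\pi\mathbb{Z}$. By \eqref{einstein}, $A = (\log m)_{z} + \j\theta_{z}$. The real and imaginary parts of $s = A_{\bz} + |U|^{2}$ are
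\begin{align}\label{polar}
(\log m)_{z\bz} + |U|^{2} = m\cos\theta, \qquad \theta_{z\bz} = m\sin\theta.
\end{align}
Put $V = m^{-1}\theta_{\bz}$ and $S = \theta_{zz} - (\log m)_{z}\theta_{z}$. Then $V\pr_{z}$ and $S\,dz^{2}$ are globally defined, and $V_{\bz} = m^{-1}\bar{S}$. By \eqref{polar},
\begin{align*}
S_{\bz} = (m\sin\theta)_{z} - (\log m)_{z\bz}\theta_{z} - m_{z}\sin\theta = |U|^{2}\theta_{z},
\end{align*}
and so
\begin{align}\label{bochner}
(SV)_{\bz} = m^{-1}\left(|U|^{2}|\theta_{z}|^{2} + |S|^{2}\right).
\end{align}
The left side integrates to zero, so $S = 0$. Thus $V\pr_{z}$ is a holomorphic vector field, and it vanishes because $g \geq 2$. Hence $\theta$ is constant, and $\sin\theta = 0$ by \eqref{polar}. So $s$ is real and of one sign, and this sign is positive by \eqref{total}.
\end{proof}

\section{Einstein AH structures and cubic differentials}\label{cubicsection}
For the structures in Theorem \ref{negativetheorem} the function $s$ is real. Put $q = sU$. By \eqref{einstein}, $q_{\bz} = \bar{A}sU - s\bar{A}U = 0$, so $q\,dz^{3}$ is a cubic holomorphic differential. It vanishes for a structure generated by a flat metric. For a negative structure, $-2q\,dz^{3}$ is the $(3,0)$ part of $\nabla h$, where $h = -\Ric$. So up to a constant factor it is the differential used in \cite{Fox}.

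\begin{theorem}\label{cubictheorem}
The map $(\en,[h]) \mapsto (J, q\,dz^{3})$ is a bijection from the exact Einstein AH structures on $M$ to the pairs formed by a complex structure inducing the given orientation and a cubic holomorphic differential. The corresponding structure is negative unless $g = 1$ and $q = 0$.
\end{theorem}

\begin{proof}
Fix $J$ and $q$. A negative structure with these data has $A = (\log s)_{z}$ and $U = q/s$. Hence the metric with component $s$ solves Wang's equation
\begin{align}\label{wang}
(\log s)_{z\bz} = s - |q|^{2}s^{-2}.
\end{align}
Conversely, for a solution of \eqref{wang} these formulas define a connection \eqref{normalform} which satisfies $A_{\bz} + |U|^{2} = s$ and \eqref{einstein}. So the negative structures with data $(J,q)$ correspond to the solutions of \eqref{wang}.

The right side of \eqref{wang} is strictly increasing in $s$. If $s$ and $\tilde{s}$ are solutions, then $s \leq \tilde{s}$ at a maximum of $\log(s/\tilde{s})$, and so everywhere. By symmetry there is at most one solution.

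If $g = 1$, then $M$ is the quotient of $\com$ by a lattice and $q$ is constant. For $q \neq 0$ the solution is $s = |q|^{2/3}$. For $q = 0$ integration shows that there is none. In that case, by Theorem \ref{negativetheorem}, the only exact Einstein structure with the given data is the flat one, $A = U = 0$.

If $g \geq 2$, let $m$ be the hyperbolic metric, so that $(\log m)_{z\bz} = m$. Put $s = me^{\phi}$ and $P = |q|^{2}m^{-3}$. Then \eqref{wang} is the case $t = 1$ of
\begin{align*}
N_{t}(\phi) = m^{-1}\phi_{z\bz} + 1 - e^{\phi} + tPe^{-2\phi} = 0.
\end{align*}
Evaluating at a minimum of a solution gives $\phi \geq 0$. Evaluating at a maximum then gives $e^{\phi} \leq 1 + \max P$. Two applications of (c) of section \ref{analysissection} bound $\phi$ in $C^{2,\alpha}$, and Lemma \ref{continuitylemma} provides a solution.
\end{proof}

\section{Convexity and Hessian metrics}\label{convexsection}
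In this section it is shown that forgetting the conformal structure is a bijection from negative Einstein AH structures to convex flat real projective structures. The genus plays no role in the argument.

\subsection{}
First it is shown that this map is well defined.

\begin{theorem}\label{convextheorem}
The projective structure underlying a negative Einstein AH structure on $M$ is flat and convex.
\end{theorem}

\begin{proof}
Let $\nabla$ be the aligned representative and let $h = -\Ric$. Define a connection on $\rea \oplus TM$ by
\begin{align*}
\hat{\nabla}_{X}(\lambda, Y) = \left(X\lambda + h(X,Y),\; \lambda X + \nabla_{X}Y\right).
\end{align*}
Its curvature annihilates $(1,0)$ and sends $(0,Z)$ to
\begin{align*}
\left((\nabla_{X}h)(Y,Z) - (\nabla_{Y}h)(X,Z),\; R(X,Y)Z + h(Y,Z)X - h(X,Z)Y\right).
\end{align*}
This vanishes by the symmetry of $\nabla h$ and \eqref{curvature}. In a parallel trivialization over $\tM$ the section $(1,0)$ becomes a map $f:\tM \to \rea^{3}$. At each point $f$ and the image of $df$ span $\rea^{3}$, and $\nabla df = h \otimes f$. In particular, the ray $[f]$ through $f$ defines a local diffeomorphism from $\tM$ to the sphere.

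A geodesic of $\nabla$ parameterized by $h$-arclength solves $\nabla_{\dot{c}}\dot{c} = -b\dot{c}$, where $b = \tfrac{1}{2}(\nabla h)(\dot{c},\dot{c},\dot{c})$. This equation defines a flow on the unit tangent bundle of $M$, which is compact. So the solutions exist for all time, and $|b| \leq K$ for a constant $K > 0$.

Fix $x \in \tM$. For a unit vector $v \in T_{x}\tM$ let $c_{v}$ be the solution with initial velocity $v$. Then $y = f \circ c_{v}$ solves $\ddot{y} + b\dot{y} = y$. Hence
\begin{align}\label{geodesic}
f(c_{v}(t)) = y_{0}(t)f(x) + y_{1}(t)\,df(v),
\end{align}
where $y_{0}$ and $y_{1}$ are the scalar solutions of this equation with initial data $(1,0)$ and $(0,1)$. Thus $[f]$ takes geodesics into great circles, so $\en$ is flat with developing map $[f]$.

Put $B(t) = \int_{0}^{t}b$. From $\tfrac{d}{dt}(e^{B}\dot{y}_{0}) = e^{B}y_{0}$ it follows that, for $t \geq 0$,
\begin{align*}
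y_{0}(t) \geq 1, \qquad \dot{y}_{0}(t) = \int_{0}^{t}e^{B(r) - B(t)}y_{0}(r)\,dr \geq K^{-1}(1 - e^{-Kt}).
\end{align*}
So $y_{0}(t) \to \infty$ as $t \to \infty$, uniformly in $v$. The Wronskian $y_{0}\dot{y}_{1} - y_{1}\dot{y}_{0} = e^{-B}$ is positive, so $y_{1}/y_{0}$ increases strictly from $0$.

Define a continuous map $E:T_{x}\tM \to \tM$ by $E(tv) = c_{v}(t)$ for $t \geq 0$. Let $\xi_{x}$ be the linear functional equal to $1$ on $f(x)$ and to $0$ on the image of $df_{x}$. By \eqref{geodesic}, $\xi_{x}(f(E(tv))) = y_{0}(t)$, so $E$ is proper. The ray $[f](E(tv))$ meets the plane $\{\xi_{x} = 1\}$ at
\begin{align}\label{star}
f(x) + \frac{y_{1}(t)}{y_{0}(t)}\,df(v),
\end{align}
so $[f] \circ E$ is injective. Then $E$ is injective, and its image is open by invariance of domain and closed by properness. Hence $E$ is onto and $[f]$ is injective.

By \eqref{star}, the open cone $C$ over $f(\tM)$ lies in $\{\xi_{x} > 0\}$, and its section by $\{\xi_{x} = 1\}$ is star-shaped about $f(x)$. Since $x$ is arbitrary, $C$ is convex. If both $w$ and $-w$ lie in the closure of $C$, then $\xi_{x}(w) = 0$ for all $x$. Differentiating $\xi(f) = 1$ and $\xi(df(Y)) = 0$ gives $(X\xi)(f) = 0$ and $(X\xi)(df(Y)) = -h(X,Y)$. So $\xi$ and its first derivatives span the dual of $\rea^{3}$, and $w = 0$.
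\end{proof}

\subsection{}\label{potentialsection}
Now let $\en$ be a convex flat real projective structure on $M$, with cone $C$ and group $\Gamma$ as in section \ref{projectivesection}. Choose unimodular linear coordinates $x^{I}$, $I = 0,1,2$, such that $x^{0} > 0$ on $C$. Identify $\tM$ with the section $\Omega = C \cap \{x^{0} = 1\}$, on which $x^{i}$, $i = 1,2$, are coordinates. Functions on $M$ are identified with functions on $C$ invariant under $\Gamma$ and dilations.

A \textbf{potential} is a smooth $\Gamma$-invariant function $F$ on $C$ such that $F(\lambda x) = F(x) - \log\lambda$ for $\lambda > 0$ and the Hessian $F_{IJ}$ is positive definite. The difference of two potentials is a function on $M$. The following reformulation is standard in the theory of affine spheres.

\begin{lemma}\label{potentiallemma}
The negative Einstein AH structures with underlying projective structure $\en$ are in bijection with the potentials solving
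\begin{align}\label{mongeampere}
\det F_{IJ} = e^{6F}.
\end{align}
\end{lemma}

\begin{proof}
The area densities on $M$ are the densities $u^{-3}|dx^{1}\wedge dx^{2}|$ on $\Omega$, where $u$ is a positive $\Gamma$-invariant function on $C$, homogeneous of degree one. The member $\nabla$ of $\en$ preserving such a density has Christoffel symbols $-u^{-1}(u_{i}\delta_{j}^{k} + u_{j}\delta_{i}^{k})$. For $h = -\Ric$ direct computation gives
\begin{align*}
h_{ij} = -u^{-1}u_{ij}, \qquad u\nabla_{k}h_{ij} = -u_{ijk} + u_{k}h_{ij} + u_{i}h_{jk} + u_{j}h_{ik}.
\end{align*}
In particular $\nabla h$ is completely symmetric.

Put $F = -\log u$. At a point $x \in \Omega$, the vectors $x$ and $\pr_{i} - u^{-1}u_{i}x$ form a unimodular frame. By Euler's relations $u_{I}x^{I} = u$ and $u_{IJ}x^{J} = 0$, the Hessian of $F$ in this frame is block diagonal, with blocks $1$ and $h_{ij}$. Hence
\begin{align}\label{slice}
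\det F_{IJ} = \det h_{ij} = u^{-2}\det u_{ij} \qquad \text{on } \Omega.
\end{align}
Both sides of \eqref{mongeampere} are homogeneous of degree $-6$. So $F$ is a potential solving \eqref{mongeampere} exactly when $h$ is a Riemannian metric whose area density is $u^{-3}|dx^{1}\wedge dx^{2}|$.

If this holds, then $h^{pq}\nabla_{i}h_{pq} = 0$, and by symmetry $h^{pq}\nabla_{p}h_{qi} = 0$. Thus $\nabla$ is aligned for $(\en,[h])$, and its Ricci tensor $-h$ is pure trace and divergence free. So $(\en,[h])$ is a negative Einstein structure. Conversely, the aligned representative of a negative Einstein structure preserves the area density of $h = -\Ric$. It therefore arises in this way from exactly one $u$, namely the one defined by that density.
\end{proof}

\subsection{}
The next lemma is the only place in the solution of \eqref{mongeampere} where the dimension matters. The argument is that of Morrey and Nirenberg; compare chapter $12$ of \cite{Gilbarg-Trudinger}.

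\begin{lemma}\label{planelemma}
Let $u$ be a smooth function on a plane domain, and put $\rho = \det u_{ij}$. Suppose that $|u_{ij}| \leq K$, $\rho \geq K^{-1}$, and $|d\rho| \leq K$. Then there is $\alpha \in (0,1)$, depending only on $K$, such that the $u_{ij}$ are bounded in $C^{\alpha}$ on each compact subset, by a constant independent of $u$.
\end{lemma}

\begin{proof}
Below, $c$, $c_{1}$, and $c_{2}$ are positive constants depending only on $K$. Changing the sign of $u$ if necessary, the cofactor matrix $a^{ij}$ of $u_{ij}$ has eigenvalues bounded above and below by such constants. The derivative $w = u_{k}$ solves $a^{ij}w_{ij} = \rho_{k}$. Square this equation in an orthonormal frame diagonalizing $w_{ij}$ at a given point, and divide by $a^{11}a^{22}$. The result is
\begin{align*}
\frac{a^{11}}{a^{22}}w_{11}^{2} + \frac{a^{22}}{a^{11}}w_{22}^{2} = \frac{\rho_{k}^{2}}{a^{11}a^{22}} - 2\det w_{ij},
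\end{align*}
so that $|D^{2}w|^{2} \leq c_{1} - c_{2}\det w_{ij}$.

Consider concentric disks $B_{r}$, $r \leq 2r_{0} \leq 1$, whose closures lie in the domain, and put $e(r) = \int_{B_{r}}|D^{2}w|^{2}$. If $\mu$ is the mean of $w_{1}$ on $\pr B_{r}$, then Stokes's theorem gives
\begin{align*}
\int_{B_{r}}\det w_{ij} = \int_{\pr B_{r}}(w_{1} - \mu)\,dw_{2}.
\end{align*}
Since $|w_{1}| \leq K$, the Cauchy-Schwarz inequality bounds the absolute value of the right side by a constant times $\sqrt{e'(r)}$. Wirtinger's inequality bounds it by $re'(r)$. Hence, for some $c \geq 1$,
\begin{align}\label{twoinequalities}
e \leq c\,(1 + \sqrt{e'}), \qquad e \leq c\,(r^{2} + re').
\end{align}
If $e(r_{0}) \geq 2c$, the first inequality gives $(-1/e)' \geq 1/(4c^{2})$ on $[r_{0},2r_{0}]$. So in every case $e(r_{0}) \leq 4c^{2}/r_{0}$. With $2\alpha = 1/c$, the second inequality gives $(r^{-2\alpha}e)' \geq -1$. Hence $e(r) \leq (r_{0}^{-2\alpha}e(r_{0}) + 1)r^{2\alpha}$ for $r \leq r_{0}$. Morrey's lemma, applied to $w_{1}$ and $w_{2}$, finishes the proof.
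\end{proof}

\begin{theorem}\label{existencetheorem}
Every convex flat real projective structure on $M$ underlies exactly one negative Einstein AH structure.
\end{theorem}

\begin{proof}
By Lemma \ref{potentiallemma} it must be shown that exactly one potential solves \eqref{mongeampere}. Suppose $F$ and $\tilde{F}$ both do. At a maximum of $F - \tilde{F}$ there holds $F_{IJ} \leq \tilde{F}_{IJ}$, so $e^{6F} \leq e^{6\tilde{F}}$ there. Hence $F \leq \tilde{F}$ everywhere, and by symmetry $F = \tilde{F}$.

For existence, start from Vinberg's function \cite{Vinberg},
\begin{align*}
G(x) = \tfrac{1}{3}\log\int_{C^{\ast}}e^{-\xi(x)}\,d\xi.
\end{align*}
The dual cone $C^{\ast}$ has non-empty interior because the closure of $C$ contains no line. The function $G$ is smooth on $C$, is $\Gamma$-invariant, and has the required homogeneity. The matrix $3G_{IJ}$ is the covariance of the probability measure proportional to $e^{-\xi(x)}d\xi$ on $C^{\ast}$, so is positive definite. Thus $G$ is a potential, and $\psi = \log\det G_{IJ} - 6G$ is a function on $M$.

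For functions $\phi$ on $M$ such that $F = G + \phi$ is a potential, consider the equations
\begin{align}\label{path}
N_{t}(\phi) = \log\det F_{IJ} - 6F - (1-t)\psi = 0, \qquad 0 \leq t \leq 1.
\end{align}
Then $N_{0}(0) = 0$, and the case $t = 1$ is \eqref{mongeampere}. The linearization is $L - 6$, where $L = F^{IJ}\pr_{I}\pr_{J}$ and $F^{IJ}$ is the inverse of $F_{IJ}$. On functions on $M$ it has the form required by Lemma \ref{continuitylemma}. It remains to estimate the solutions of \eqref{path}. In what follows, \emph{bounded} means bounded independently of $t$ and of the solution.

\smallskip
\emph{Bound on $\phi$.} Equation \eqref{path} says that
\begin{align}\label{ratio}
\det F_{IJ} = e^{6\phi - t\psi}\det G_{IJ}.
\end{align}
At a maximum of $\phi$ there holds $F_{IJ} \leq G_{IJ}$, so $6\phi \leq t\psi$ there. At a minimum both inequalities are reversed. Hence $6|\phi| \leq \max|\psi|$. So the product of the eigenvalues of $F_{IJ}$ relative to $G_{IJ}$ is bounded above and away from zero.

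\smallskip
\emph{Bound on the Hessian.} A subscript $v$ denotes differentiation along a constant vector $v \neq 0$. The set of pairs $(x,v)$ is compact modulo $\Gamma$ and the separate dilations of $x$ and $v$. So there is a constant $K$, depending only on $G$, such that for all $x$ and $v$,
\begin{align*}
-\psi_{IJ} \leq KG_{IJ}, \qquad (\log G_{vv})_{IJ} \leq KG_{IJ}.
\end{align*}
Differentiating \eqref{path} twice along $v$ gives
\begin{align*}
LF_{vv} = F^{IA}F^{JB}F_{IJv}F_{ABv} + 6F_{vv} + (1-t)\psi_{vv}.
\end{align*}
In a basis that is orthonormal for $F_{IJ}$ and has its first vector parallel to $v$, the first term on the right is
\begin{align*}
\sum_{I,J}F_{IJv}^{2} \geq \sum_{I}F_{I1v}^{2} = F_{vv}^{-1}F^{IJ}F_{Ivv}F_{Jvv}.
\end{align*}
Put $T = F^{IJ}G_{IJ}$, so that $G_{vv} \leq TF_{vv}$. Then
\begin{align}\label{three}
L\log F_{vv} \geq (1-t)\frac{\psi_{vv}}{F_{vv}} \geq -KT, \qquad L\log G_{vv} \leq KT, \qquad L\phi = 3 - T.
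\end{align}
By the same compactness, the invariant function
\begin{align*}
Q(x,v) = \log F_{vv} - \log G_{vv} - (2K+1)\phi
\end{align*}
attains its maximum at some $(x_{0},v_{0})$. Apply $L$ to $Q(\,\cdot\,,v_{0})$ at $x_{0}$. By \eqref{three},
\begin{align*}
0 \geq LQ \geq T - 3(2K+1).
\end{align*}
So at $x_{0}$ the eigenvalues of $F_{IJ}$ relative to $G_{IJ}$ are at least $1/(6K+3)$. Their product is bounded, so they are also bounded above at $x_{0}$. Since $\phi$ is bounded, $\max Q$ is bounded above. Hence the eigenvalues are bounded above everywhere. By \eqref{ratio} they are also bounded away from zero.

\smallskip
\emph{H\"older bound on the Hessian.} Fix a relatively compact subdomain of $\Omega$ containing a compact set that projects onto $M$. On it $F$ and $F_{IJ}$ are bounded, and so is $F_{I} = -x^{J}F_{IJ}$. Thus $u = e^{-F}$ is bounded in $C^{2}$ and bounded away from zero. By \eqref{slice}, which holds for any potential, and \eqref{path},
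\begin{align*}
\det u_{ij} = u^{-4}e^{(1-t)\psi}.
\end{align*}
The right side is bounded in $C^{1}$ and bounded away from zero. By Lemma \ref{planelemma}, $u$ is bounded in $C^{2,\alpha}$ on the compact set, and so $\phi$ is bounded in $C^{2,\alpha}(M)$.

\smallskip
The two-sided bound on the eigenvalues keeps the $2$-jets of $\phi$ in a compact subset of the domain of $N_{t}$. Lemma \ref{continuitylemma} now gives a solution of \eqref{mongeampere}.
\end{proof}

\subsection{}
The main theorem follows by combining the preceding results.

\begin{proof}[Proof of Theorem \ref{maintheorem}]
By Theorem \ref{cubictheorem}, the map $(\en,[h]) \mapsto (J,q\,dz^{3})$ identifies the exact Einstein AH structures with the pairs formed by a complex structure and a cubic holomorphic differential. By Theorems \ref{convextheorem} and \ref{existencetheorem}, the map $(\en,[h]) \mapsto \en$ identifies the negative Einstein AH structures with the convex flat real projective structures.

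If $g \geq 2$, every Einstein AH structure is negative, and so exact, by Theorem \ref{negativetheorem}. If $g = 1$, the exact structures that are not negative are those generated by flat metrics, and they are exactly those with $q = 0$.

Both maps are defined without choices, so they commute with orientation-preserving diffeomorphisms. Passing to the quotients by $\diff_{0}(M)$ gives the stated bijections.
\end{proof}

\begin{remark}\label{torusremark}
Let $M = \rea^{2}/\mathbb{Z}^{2}$. Every point of Teichm\"uller space is represented by a translation invariant complex structure, and the map $x \mapsto -x$ sends $(J,q)$ to $(J,-q)$. The automorphisms of $J$ isotopic to the identity are translations, which preserve $q$. So the mapping class of $x \mapsto -x$ fixes exactly the zero section of the space \eqref{s1}. By Theorem \ref{maintheorem} it fixes no point of the space \eqref{s2}. Hence in genus one there is no equivariant bijection of \eqref{s2} with the whole of \eqref{s1} or of \eqref{s4}.
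\end{remark}

\end{document}
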